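\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf\Large Chaotic positive solutions for superlinear indefinite ODEs under the sharp mean value condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p>1$ and let $q$ be a $T$-periodic, locally integrable, sign-changing function. We prove that the positive solutions of
\[
\ddot u+q(t)u^p=0,\qquad t\in\RR,
\]
exhibit chaotic dynamics if and only if $\int_0^Tq<0$. For $q=a^+-\mu a^-$, chaos was known for large $\mu$. We obtain it for every $\mu>\int_0^Ta^+/\int_0^Ta^-$, while for the remaining values there are no positive solutions on $\RR$. No nondegeneracy condition and no assumption on the nodal set of $q$ are needed. The main step is to show that the stable and unstable manifolds of the zero solution never coincide. We do this by extending them to graphs of Herglotz functions.
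\end{abstract}

\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 34B18, 34C25, 34C28, 34C37, 37B40}

\section{Introduction}

This paper is about the \emph{positive} solutions, defined on the whole real line, of the superlinear indefinite equation
\begin{equation}\label{eq}
\ddot u+q(t)u^p=0,
\end{equation}
where $p>1$ and $q\in L^1_{\rm loc}(\RR)$ is $T$-periodic and changes sign. We determine the weights for which these solutions have a chaotic behavior.

The question has mostly been studied for the family
\begin{equation}\label{eqmu}
\ddot u+\bigl(a^+(t)-\mu a^-(t)\bigr)u^p=0,
\end{equation}
where $a$ changes sign finitely many times in a period and $\mu$ is large, following the work of Gaudenzi, Habets and Zanolin \cite{GHZ} on the Dirichlet problem. For $p=3$, Barutello, Boscaggin and Verzini \cite{BBV} proved that a positive solution can be prescribed to be small or large on the positivity intervals of $a$ according to any sequence $\mathcal L\in\{0,1\}^\ZZ$ with at most $k$ consecutive zeros, provided that $\mu>\mu^*(k)$. Feltrin and Zanolin \cite{FZ17} obtained a threshold independent of $k$, and allowed general superlinear terms and friction. Both proofs need $\mu$ to be so large that the positivity intervals almost decouple.

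The only evident obstruction is much weaker. Positive periodic solutions of \eqref{eq} require $\int_0^Tq<0$, which for \eqref{eqmu} reads
\[
\mu>\mu^\#:=\frac{\int_0^Ta^+}{\int_0^Ta^-}.
\]
Under this condition, and for weights with finitely many sign changes, Feltrin and Zanolin \cite{FZ15} found a positive $T$-periodic solution, answering a question of Butler \cite{Bu}. Boscaggin and Feltrin \cite{BF} then obtained positive subharmonics of every large order from the Poincar\'e--Birkhoff theorem; see also the survey \cite{Fe}. Subharmonics of this kind exist in integrable systems too, so they do not imply chaos. To our knowledge, it has remained open whether chaos occurs for all $\mu>\mu^\#$.

We prove that it does. We call \emph{homoclinic} a positive solution on $\RR$ which tends to $0$ as $t\to\pm\infty$, and we write $\|u\|_{C^1(I)}=\sup_I(|u|+|\dot u|)$. The following is a special case of the main result, stated in Section \ref{sec:main}.

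\begin{theorem}\label{th:mu}
Let $p>1$ and let $a\in L^1_{\rm loc}(\RR)$ be $T$-periodic and sign-changing. If $0<\mu\le\mu^\#$, then \eqref{eqmu} has no positive solution on $\RR$.

If $\mu>\mu^\#$, then \eqref{eqmu} has a homoclinic $\omega$ with the following property. For every $\eps>0$, every sufficiently large integer $N$ and every nonzero $\mathcal L\in\{0,1\}^\ZZ$, there is a bounded positive solution $u$ such that, for all $i\in\ZZ$,
\[
\|u-\mathcal L_i\,\omega(\cdot-iNT)\|_{C^1(I_i)}\le\eps,\qquad
I_i=\bigl[(i-\tfrac12)NT,(i+\tfrac12)NT\bigr].
\]
If $\mathcal L$ is $m$-periodic, $u$ can be taken $mNT$-periodic.
\end{theorem}

Here a symbol describes the solution on a block of $N$ periods, whereas for large $\mu$ the results of \cite{BBV,FZ17} use one symbol for each positivity interval. Blocks cannot be avoided in the full range, since all positive solutions vary arbitrarily slowly as $\mu\downarrow\mu^\#$ (Proposition \ref{pr:blocks}).

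For \eqref{eq} we obtain a dichotomy: either there are no bounded positive solutions, or they are chaotic. Let $\Psi:(u(0),\dot u(0))\mapsto(u(T),\dot u(T))$ be the Poincar\'e map.

\begin{theorem}\label{th:equiv}
Let $p>1$ and let $q\in L^1_{\rm loc}(\RR)$ be $T$-periodic, $q\not\equiv0$. The following are equivalent:
\begin{itemize}
\item[(i)] $q$ changes sign and $\int_0^Tq<0$;
\item[(ii)] \eqref{eq} has a bounded positive solution on $\RR$;
\item[(iii)] \eqref{eq} has a homoclinic;
\item[(iv)] for some $N$ and every integer $m\ge N$, \eqref{eq} has at least $2^{\lfloor m/N\rfloor}-1$ positive $mT$-periodic solutions;
\item[(v)] $\Psi$ has positive topological entropy on a compact invariant set of initial data of nonnegative solutions.
\end{itemize}
\end{theorem}

Our solutions are obtained by gluing translates of a homoclinic. This scheme is classical, both in variational form (S\'er\'e \cite{Se}, Coti Zelati and Rabinowitz \cite{CR}) and in geometric form (see Burns and Weiss \cite{BW}). It requires a nondegeneracy condition, which outside perturbative regimes is usually assumed; see \cite{MR}. In particular, Montecchiari, Nolasco and Terracini \cite{MNT} proved that a periodic Duffing equation has positive entropy \emph{if} the stable and unstable manifolds of its hyperbolic equilibrium do not coincide. In our case the equilibrium is not hyperbolic, so we give a direct gluing argument.

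The new point is that the nondegeneracy condition always holds. The idea of excluding a separatrix connection by complexification goes back to Ushiki \cite{Us}. His theorem concerns entire maps and does not apply here, because solutions of \eqref{eq} blow up. We use instead a nonlinear analogue of the Weyl--Titchmarsh functions of Sturm--Liouville theory \cite[Chapter 9]{CL}. It rests on an identity which can be seen as a complex version of the device of Brown and Hess \cite{BH}, used in \cite{BF} to estimate a Morse index. The argument relies on the nonlinearity being a power, and it gives no estimate of $N$.

\section{Main result and outline of the proof}\label{sec:main}

Throughout, $p>1$, the weight $q\in L^1_{\rm loc}(\RR)$ is $T$-periodic, and solutions belong to $W^{2,1}_{\rm loc}$. Unless otherwise stated, we assume
\begin{equation}\tag{Q}\label{Q}
\int_0^Tq<0\qquad\text{and}\qquad q^+\not\equiv0 .
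\end{equation}
On the reflexive space $X=\{u\in L^{p+1}(\RR):\dot u\in L^2(\RR)\}$ we consider
\[
E(u)=\int_\RR\dot u^2,\qquad F(u)=\int_\RR q|u|^{p+1},\qquad J=\frac E2-\frac F{p+1},\qquad
S=\sup_{u\ne0}\frac{F(u)}{E(u)^{(p+1)/2}}.
\]
We shall see that $0<S<\infty$. The \emph{ground states} are the elements of
\[
\GG=\bigl\{\omega\in X:\ \omega\ge0,\ E(\omega)=F(\omega)=S^{-2/(p-1)}\bigr\}.
\]
A set $P\subset\ZZ$ is \emph{$N$-separated} if any two of its points are at distance at least $N$.

\begin{theorem}\label{th:main}
Assume \eqref{Q}. Then $\GG$ is nonempty, consists of homoclinics of \eqref{eq}, and is finite up to translations by multiples of $T$.

For every $\omega\in\GG$ and $\eps>0$ there is $N$ such that, for every nonempty $N$-separated set $P\subset\ZZ$, equation \eqref{eq} has a positive solution $u$ on $\RR$ with
\begin{equation}\label{shadow}
|u(t)-\omega(t-jT)|+|\dot u(t)-\dot\omega(t-jT)|\le\eps
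\end{equation}
whenever $j\in P$ and $|t-jT|=\dist(t,TP)$. If $P+m=P$ for an integer $m\geq1$, then $u$ can be taken $mT$-periodic. If $P$ is bounded above (below), then $u$ tends to $0$ at $+\infty$ (at $-\infty$).
\end{theorem}

The assumption is optimal.

\begin{proposition}\label{pr:non}
Let $q\not\equiv0$. If $\int_0^Tq\ge0$, then \eqref{eq} has no positive solution on $\RR$. If $q\le0$, it has no bounded one.
\end{proposition}

The proof of Theorem \ref{th:main} uses the variable $y=u^{1-p}$, which turns \eqref{eq} into
\begin{equation}\label{eqy}
\ddot y=(p-1)q(t)+\kappa\,\frac{\dot y^2}{y},\qquad \kappa=\frac p{p-1}.
\end{equation}
We consider \eqref{eqy} for real $t$ and $y\in\CC\setminus\{0\}$. On compact subintervals of their interval of existence, solutions depend holomorphically on the initial data and continuously on $q\in L^1_{\rm loc}$. Let $\CC^\pm=\{\pm\im y>0\}$. As long as $y\notin(-\infty,0]$, the principal branch $u=y^{-1/(p-1)}$ satisfies
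\begin{equation}\label{equ}
\ddot u+\frac qy\,u=0.
\end{equation}
The basic fact is an identity in which the weight does not appear.

\begin{lemma}\label{le:id}
For any real weight $q$, every solution of \eqref{eqy} satisfies
\begin{equation}\label{id}
\frac d{dt}\bigl(|y|^{-2\kappa}\im\dot y\bigr)=-\kappa\,|y|^{-2\kappa-2}|\dot y|^2\,\im y .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\dot y/y$. Since $\im\ddot y=\kappa\im(\lambda\dot y)$, the left-hand side equals
\[
\kappa|y|^{-2\kappa}\im\bigl((\lambda-2\re\lambda)\dot y\bigr)=-\kappa|y|^{-2\kappa}\im(\bar\lambda\dot y),
\]
and $\bar\lambda\dot y=|\dot y|^2y/|y|^2$.
\end{proof}

In Section \ref{sec:tech} we construct the local stable and unstable manifolds of $u=0$, and the ground states. In Section \ref{sec:weyl} we show that these manifolds extend to holomorphic graphs $\dot y=m^\pm(t,y)$, with $\im m^\pm\ge0$ on $\CC^\pm$.

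Suppose that the manifolds coincide, so that they form a loop of ground states. Fix a time $t_0$ at which $q$ is negative, and let $\xi$ be the largest value of $u(t_0)$ on the loop. The complexified loop then contains nonreal solutions for which $u(t_0)$ is real and slightly larger than $\xi$. In Section \ref{sec:conn} we show that such solutions can be continued towards larger values of $u(t_0)$, and that they cannot escape to infinity because $q(t_0)<0$. They must end at a real homoclinic, which contradicts the choice of $\xi$. In Section \ref{sec:split} we deduce that the manifolds cross at every ground state. The gluing is carried out in Section \ref{sec:end}.

\section{Some preliminary results}\label{sec:tech}

Set $\alpha=-\frac1T\int_0^Tq>0$, and choose $T$-periodic functions $Q$ and $A$ with
\begin{equation}\label{QA}
\dot Q=q+\alpha,\qquad \dot A=(p-1)Q .
\end{equation}
Thus $Q$ has mean zero and vanishes somewhere in each period. Let $K=\|Q\|_\infty$.

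We shall use three elementary facts. A nonnegative solution which vanishes at an interior point is identically zero. A uniformly bounded family of solutions on an interval is relatively compact in $C^1_{\rm loc}$. Finally, if $I$ is a half-line or $\RR$ and $f\ge0$ is locally absolutely continuous, then
\begin{equation}\label{qf}
\int_I|q|f\le C\int_I(f+|\dot f|),
\end{equation}
as one sees by estimating $\max f$ on each period.

\subsection{Small solutions}

For a positive solution $u$ let $\rho=\dot u/u+Qu^{p-1}$. A direct computation gives
\begin{gather}
\frac d{dt}(y-A)=-(p-1)\,y\rho,\label{yA}\\
\dot\rho=-\rho^2+u^{p-1}\bigl(\alpha+(p+1)Q\rho-pQ^2u^{p-1}\bigr).\label{rho}
\end{gather}
Fix $\gamma\in(0,\frac12]$ with $8(p+1)K\gamma\le\alpha$. Then fix any $\delta>0$ so small that $8pK^2\delta^{p-1}\le\alpha$ and, wherever $0<u\le\delta$,
\begin{align}
|\rho|\le\gamma\quad&\Longrightarrow\quad|\dot u|\le2\gamma u\ \text{ and }\ \dot\rho\ge-\rho^2+\tfrac\alpha2u^{p-1},\label{ra}\\
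|\rho|\ge\gamma\quad&\Longrightarrow\quad\dot\rho\le-\rho^2/2 .\label{rb}
\end{align}
Let $B=A+\text{const}$, with the constant so large that $B\ge\delta^{1-p}$, and put $\beta=B^{-1/(p-1)}\le\delta$. Then
\begin{equation}\label{beta}
\dot\beta=-Q\beta^p,\qquad \ddot\beta+q\beta^p=\beta^p(-\alpha+pQ^2\beta^{p-1})<0 .
\end{equation}
We call a solution \emph{small} on an interval if $0<u\le\beta$ there, and \emph{slow} if in addition $|\rho|\le\gamma$. Along a small solution, $\dot\rho>0$ where $\rho=0$, and $\dot\rho<0$ where $\rho=\pm\gamma$.

\begin{lemma}\label{le:cone}
Let $u_1$ be slow, let $u_2$ be slow or identically zero, and put
\[
c=p\int_0^1\bigl(su_1+(1-s)u_2\bigr)^{p-1}ds .
\]
If $\ddot v+qcv=0$, then $\Lambda=v\dot v+Qcv^2$ satisfies $\dot\Lambda\ge\frac12(\dot v^2+\alpha cv^2)$.
\end{lemma}

This applies to $v=u_1-u_2$ and, when $u_1=u_2$, to the solutions of the linearized equation.

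\begin{proof}
We have $0<c\le p\delta^{p-1}$ and $|\dot c|\le2(p-1)\gamma c$. Hence
\[
\dot\Lambda=\dot v^2+\alpha cv^2+Q\dot cv^2+2Qcv\dot v
\ge\tfrac12\dot v^2+\bigl(\alpha-2(p-1)K\gamma-2K^2c\bigr)cv^2,
\]
and the last bracket is at least $\alpha/2$.
\end{proof}

\begin{lemma}\label{le:bvp}
Let $t_1<t_2$ and $0<x_i<\beta(t_i)$. There is a small solution on $[t_1,t_2]$ with $u(t_i)=x_i$ for $i=1,2$. If $Q(t_2)=0$, there is a slow solution with $u(t_1)=x_1$ and $\dot u(t_2)=0$.
\end{lemma}

\begin{proof}
With either set of boundary conditions, Schauder's theorem gives a solution of $\ddot u+q\,(\min\{u^+,\beta\})^p=0$. On a component of $\{u>\beta\}$ the function $u-\beta$ is convex by \eqref{beta}. It vanishes at the left endpoint, and either it or its derivative vanishes at the right endpoint. This is impossible. The same argument applies to $-u$ on $\{u<0\}$, so $u$ is small. In the second case $\rho(t_2)=0$, and the sign of $\dot\rho$ at the levels $0$ and $-\gamma$ gives $-\gamma<\rho<0$ on $[t_1,t_2)$.
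\end{proof}

\begin{lemma}\label{le:half}
For $t\in\RR$ and $0<x<\beta(t)$ there is exactly one small solution on $[t,\infty)$ with $u(t)=x$. It satisfies $-\gamma<\rho<0$ and $\int_t^\infty(\dot u^2+u^{p+1})<\infty$, and $u,\dot u\to0$ at $+\infty$.
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{le:bvp} by letting $t_2\to\infty$. Let $u$ be any small solution on $[t,\infty)$. By \eqref{rb}, $\rho$ is bounded above, and $\rho>-\gamma$ since otherwise $\rho$ would blow up. Moreover, $\rho$ is either always negative or eventually positive, so $y-A$ is eventually monotone by \eqref{yA}.

Suppose that $y$ is bounded. Then $\inf u>0$, and $\rho$ is integrable by \eqref{yA}. As $\dot\rho$ is bounded, $\rho\to0$. Then \eqref{ra} gives $\liminf\dot\rho>0$, which is absurd. Hence $y\to+\infty$, $\rho$ is always negative, and $u,\dot u\to0$.

If $u_1,u_2$ are two such solutions, or $u_2\equiv0$, Lemma \ref{le:cone} applied to $v=u_1-u_2$ gives
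\begin{equation}\label{tail}
\int_t^\infty(\dot v^2+\alpha cv^2)\le-2\Lambda(t).
\end{equation}
This yields both uniqueness and integrability.
\end{proof}

We denote by $d^+(t,x)$ the derivative at $t$ of this solution. Reversing time, we get a unique small solution on $(-\infty,t]$ with $u(t)=x$. It has $0<\rho<\gamma$, and we denote its derivative at $t$ by $d^-(t,x)$. By uniqueness and compactness, $d^\pm$ are $T$-periodic in $t$ and continuous in $x$. We write $d^\pm(x)=d^\pm(0,x)$.

\begin{lemma}\label{le:gap}
Let $I\subset(0,\beta(0))$ be a compact interval. For every large integer $n$ and all $z,x\in I$ there is exactly one small solution $g$ on $[0,nT]$ with $g(0)=z$ and $g(nT)=x$. It is slow and depends continuously, in $C^1$, on $(z,x)$. Moreover,
\[
\dot g(0)\to d^+(z),\qquad\dot g(nT)\to d^-(x)\qquad\text{as }n\to\infty,
\]
uniformly in $z,x\in I$.
\end{lemma}

\begin{proof}
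Existence is given by Lemma \ref{le:bvp}. By compactness and Lemma \ref{le:half}, the two limits hold uniformly over all small solutions with boundary values in $I$. For large $n$ all of these have $\rho(0)<0<\rho(nT)$, so they are slow by \eqref{rb}. For the difference of two of them with the same boundary values, $\Lambda$ vanishes at both ends. Lemma \ref{le:cone} then gives uniqueness, and continuity follows by compactness.
\end{proof}

\subsection{Ground states}

\begin{lemma}\label{le:gs}
We have $0<S<\infty$. The set $\GG$ is nonempty and consists of homoclinics, whose $L^\infty$ norms lie between two positive constants. A sequence in $\GG$ which does not tend to zero locally uniformly has a subsequence converging uniformly on $\RR$ to an element of $\GG$.
\end{lemma}

\begin{proof}
Functions in $X$ vanish at infinity and satisfy
\begin{equation}\label{GN}
\|u\|_\infty^{p+3}\le C\,E(u)\,\|u\|_{p+1}^{p+1}.
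\end{equation}
By \eqref{qf}, $\int|q||u|^{p+1}$ is bounded on bounded subsets of $X$. Approximating the characteristic function of $\{q>0\}\cap[0,T]$, we see that $S>0$.

Let $E(u)=1$ and $H=\int|u|^{p+1}$. Writing $q=\dot Q-\alpha$ and integrating by parts,
\[
F(u)\le-\alpha H+C\|u\|_\infty^{(p-1)/2}H^{1/2}\le-\alpha H+C'H^{(p+1)/(p+3)}.
\]
Thus $S<\infty$, and a maximizing sequence $(u_k)$ with $E(u_k)=1$ is bounded in $X$. The first inequality also gives $F(u_k)\le C\|u_k\|_\infty^{p-1}$, so $\liminf\|u_k\|_\infty>0$. After translations by multiples of $T$, a subsequence converges weakly and locally uniformly to some $u\ne0$.

Consider any such maximizing sequence with a nonzero weak limit $u$, and let $\vartheta=E(u)\in(0,1]$. The Brezis--Lieb lemma \cite{BL}, applied to the measures $q^\pm dt$, gives $F(u_k)=F(u)+F(u_k-u)+o(1)$. Therefore
\[
S\le F(u)+S(1-\vartheta)^{(p+1)/2}\le S\vartheta^{(p+1)/2}+S(1-\vartheta)^{(p+1)/2}.
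\]
It follows that $\vartheta=1$ and $F(u)=S$, and $u_k\to u$ uniformly by \eqref{GN}. Hence $S^{-1/(p-1)}|u|\in\GG$. Sequences in $\GG$ are maximizing up to a fixed factor, so the bounds and the compactness follow as well. Finally, the Euler--Lagrange equation of a nonnegative maximizer with $E=F$ is \eqref{eq}.
\end{proof}

\section{Holomorphic extension of the invariant manifolds}\label{sec:weyl}

Let $\Omega_t=\CC\setminus(-\infty,B(t)]$.

\begin{proposition}\label{pr:weyl}
For every $t\in\RR$ there are holomorphic functions $m^\pm(t,\cdot)$ on $\Omega_t$ such that:
\begin{itemize}
\item[(i)] $m^\pm(t,x^{1-p})=(1-p)x^{-p}d^\pm(t,x)$ for $0<x<\beta(t)$;
\item[(ii)] $\im m^\pm(t,\cdot)\ge0$ on $\CC^\pm$;
\item[(iii)] if a solution of \eqref{eqy} takes values in $\CC^\pm$ on an interval and satisfies $\dot y=m^\pm(t,y)$ at one point of it, then it does so on the whole interval.
\end{itemize}
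In particular, $d^\pm$ are real analytic in $x$.
\end{proposition}

\begin{proof}
It is enough to construct $m^+$. Indeed, if $\widetilde m^+$ corresponds to the weight $q(-t)$, we can set $m^-(t,\eta)=-\widetilde m^+(-t,\eta)$ and use complex conjugation.

Let $L>t$ be a zero of $Q$, and let $y_\zeta$ be the solution of \eqref{eqy} with $y_\zeta(L)=\zeta$ and $\dot y_\zeta(L)=0$. For $s\le L$, let $O_s$ be the open set of those $\zeta$ for which $y_\zeta$ exists and takes values in $\CC^+$ on $[s,L]$. For such $\zeta$, the function $|y_\zeta|^{-2\kappa}\im\dot y_\zeta$ is nonincreasing by \eqref{id} and vanishes at $L$. Hence
\begin{equation}\label{mono}
\im\dot y_\zeta\ge0\quad\text{on }[s,L].
\end{equation}

\smallbreak\noindent
\emph{\underline{Step 1}. For $\eta\in\CC^+$, the set $Z=\{(s,\zeta):t\le s\le L,\ \zeta\in O_s,\ y_\zeta(s)=\eta\}$ is compact.}
\smallbreak\noindent
Let $(s_k,\zeta_k)\in Z$, $y_k=y_{\zeta_k}$ and $u_k=y_k^{-1/(p-1)}$. By \eqref{mono},
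\[
\im\eta\le\im y_k\le|\zeta_k|\quad\text{on }[s_k,L].
\]
So $u_k$ solves the linear equation \eqref{equ}, whose coefficient is bounded in modulus by $|q|/\im\eta$. Since $\dot u_k(L)=0$, Gronwall's lemma shows that $|u_k|+|\dot u_k|$ is comparable with $|u_k(L)|$ on $[s_k,L]$, uniformly in $k$. Now $|u_k(L)|\le(\im\eta)^{-1/(p-1)}$ and $|u_k(s_k)|=|\eta|^{-1/(p-1)}$. Consequently
\[
C^{-1}\le|u_k|+|\dot u_k|\le C,\qquad\im\eta\le\im y_k\le C\qquad\text{on }[s_k,L],
\]
the $\dot u_k$ are equicontinuous, and $|u_k|\ge C^{-1}$ at both endpoints.

Suppose that $u_k(t_k)\to0$ along a subsequence, with $t_k\in[s_k,L]$. Then $t_k$ stays away from the endpoints and $|\dot u_k(t_k)|$ stays away from zero. Taking first $h$ small and then $k$ large, the ratio $u_k(t_k+h)/u_k(t_k-h)$ is as close to $-1$ as we wish. On the other hand, on $[t_k-h,t_k+h]$ the modulus of $y_k$ is as large as we wish, while $0<\im y_k\le C$. So $\arg y_k$, and with it $\arg u_k$, has arbitrarily small oscillation there. This is a contradiction.

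Thus $(y_k,\dot y_k)$ stays in a fixed compact subset of $\CC^+\times\CC$, and a subsequence of $(s_k,\zeta_k)$ converges to a point of $Z$.

\smallbreak\noindent
\emph{\underline{Step 2}. The map $\zeta\mapsto y_\zeta(t)$ is a biholomorphism of $O_t$ onto $\CC^+$.}
\smallbreak\noindent
By Step 1, the holomorphic function $\zeta\mapsto y_\zeta(s)-\eta$ has a compact, hence finite, zero set in $O_s$. By Rouch\'e's theorem and the compactness of $Z$, the number of its zeros, with multiplicity, is locally constant in $s\in[t,L]$. For $s=L$ this number is one, and the claim follows.

We can therefore define a holomorphic function on $\CC^+$ by
\[
m_L(t,y_\zeta(t))=\dot y_\zeta(t),\qquad\zeta\in O_t .
\]
By \eqref{mono}, $\im m_L(t,\cdot)\ge0$.

\smallbreak\noindent
\emph{\underline{Step 3}. The function $m_L(t,\cdot)$ extends holomorphically to $\Omega_t$.}
\smallbreak\noindent
Let $0<x<\beta(t)$. Lemma \ref{le:bvp} gives a slow solution $u$ with $u(t)=x$ and $\dot u(L)=0$, so $u^{1-p}=y_{\zeta_0}$ for some $\zeta_0>0$. Put $b=\partial_\zeta y_\zeta|_{\zeta_0}$. Then $v=u^pb$ solves the linearization of \eqref{eq} at $u$, with $v(L)>0$ and $\dot v(L)=0$. Since $Q(L)=0$, we have $\Lambda(L)=0$, and Lemma \ref{le:cone} gives $\Lambda<0$ on $[t,L)$. So $v$ does not vanish, and $b>0$ on $[t,L]$.

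As $\zeta\to\zeta_0$ through nonreal values, $\im y_\zeta/\im\zeta\to b$ uniformly on $[t,L]$. Hence $\zeta\mapsto y_\zeta(t)$ is biholomorphic near $\zeta_0$ and preserves the sign of the imaginary part, and all $\zeta\in\CC^+$ near $\zeta_0$ belong to $O_t$. It follows that $m_L(t,\cdot)$ extends continuously to $(B(t),\infty)$, with the real values
\begin{equation}\label{mL}
m_L(t,x^{1-p})=(1-p)x^{-p}\dot u(t).
\end{equation}
Schwarz reflection gives the extension.

\smallbreak\noindent
\emph{\underline{Step 4}. The limit $L\to\infty$.}
\smallbreak\noindent
By Lemma \ref{le:half}, the right-hand side of \eqref{mL} converges to $(1-p)x^{-p}d^+(t,x)$. Unless it is a real constant, $m_L(t,\cdot)$ maps $\CC^\pm$ into $\CC^\pm$ and is increasing on $(B(t),\infty)$. So, for $B(t)<\eta_1<\eta_2$, all these functions omit a fixed real half-line on $\CC^+\cup(\eta_1,\eta_2)\cup\CC^-$. By the theorems of Montel and Vitali, they converge locally uniformly on $\Omega_t$ to a function $m^+(t,\cdot)$, which satisfies (i) and (ii).

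For (iii), let $y:[t_1,t_2]\to\CC^+$ be a solution with $\dot y(t)=m^+(t,y(t))$ at some $t$. For $L>t_2$, let $y^L=y_\zeta$, where $\zeta\in O_t$ is chosen so that $y^L(t)=y(t)$. Then $\dot y^L(t)\to\dot y(t)$, so $y^L\to y$ in $C^1([t_1,t_2])$. For large $L$ we thus have $\zeta\in O_{t_1}$, and $\dot y^L(s)=m_L(s,y^L(s))$ for all $s\in[t_1,t_2]$. It remains to let $L\to\infty$.
\end{proof}

\section{Complex connections}\label{sec:conn}

In this section $t_0$ is a Lebesgue point of $q$ with $q(t_0)<0$. We call $(\eta,\theta)\in(0,\infty)\times\CC^+$ a \emph{connection} if the maximal solution of \eqref{eqy} with $y(t_0)=\eta$ and $\dot y(t_0)=\theta$ satisfies
\begin{equation}\label{conn}
y(t)\in\CC^\pm\quad\text{and}\quad\dot y(t)=m^\pm(t,y(t))\qquad\text{for }\pm(t-t_0)>0 .
\end{equation}
We do not require this solution to be global. By Proposition \ref{pr:weyl}(ii), it has $\im\dot y\ge0$ on its whole interval of existence. By (ii) and (iii) of the same proposition, it suffices to check \eqref{conn} for $t$ close to $t_0$. Our aim is the following result.

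\begin{proposition}\label{pr:conn}
If there are infinitely many connections with $\eta\le\eta_1$, then \eqref{eq} has a homoclinic $u$ with $u(t_0)^{1-p}\le\eta_1$.
\end{proposition}

\subsection{Limits of connections}

The first lemma does not require the weights to be periodic.

\begin{lemma}\label{le:real}
Let $q_k\to q_\infty$ in $L^1_{\rm loc}(\RR)$ be real weights. Let $y_k$ be maximal solutions of \eqref{eqy} with weight $q_k$, such that $y_k(0)>0$, $\im\dot y_k(0)>0$ and $\im\dot y_k\ge0$. Assume that $(y_k(0),\dot y_k(0))\to(\eta,\theta)\in(0,\infty)\times\RR$. Let $y=u^{1-p}$ be the solution with weight $q_\infty$ and data $(\eta,\theta)$, and let $[0,t^*)$ be its right maximal interval. Then
\[
\int_0^{t^*}u^{2p-2}\dot u^2<\infty .
\]
\end{lemma}

\begin{proof}
We read \eqref{id} as a linear equation for $b_k=\im y_k/\im\dot y_k(0)$, with data $b_k(0)=0$ and $\dot b_k(0)=1$. Its coefficients converge locally uniformly on $[0,t^*)$. So $b_k\to b$ in $C^1_{\rm loc}$, where
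\[
\frac d{dt}\bigl(u^{2p}\dot b\bigr)=-p(p-1)u^{2p-2}\dot u^2\,b,\qquad b(0)=0,\quad\dot b(0)=1,\quad\dot b\ge0 .
\]
Integration gives $p(p-1)\int_0^{t^*}u^{2p-2}\dot u^2b\le u(0)^{2p}$. Since $b$ is positive and nondecreasing on $(0,t^*)$, the claim follows.
\end{proof}

\begin{lemma}\label{le:hom}
If a sequence of connections converges to $(\eta,\theta)\in(0,\infty)\times\RR$, then the solution $y=u^{1-p}$ with these data at $t_0$ corresponds to a homoclinic $u$.
\end{lemma}

\begin{proof}
Let $[t_0,t^*)$ be the right maximal interval of $y$. Suppose that $u\ge\beta$ on $(t_0,t^*)$. Then $\dot u\in L^2(t_0,t^*)$ by Lemma \ref{le:real}. If $t^*$ were finite, $u$ and hence $\dot u$ would be bounded, and the solution could be continued. So $t^*=\infty$. Since $\inf u>0$, both $\dot y^2$ and $\dot y^2/y$ are integrable on $(t_0,\infty)$. But then \eqref{eqy} and $\int_0^Tq<0$ give $\dot y\to-\infty$, a contradiction.

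Hence $y(t)>B(t)$ for some $t>t_0$. As $m^+(t,\cdot)$ is continuous at $y(t)$, we can pass to the limit in \eqref{conn} and obtain $\dot u(t)=d^+(t,u(t))$. Thus $u$ is small on $[t,\infty)$ and tends to zero. The argument for $t<t_0$ is the same, after the change $y(t)\mapsto\overline{y(-t)}$.
\end{proof}

The next lemma is the only place where the sign of $q(t_0)$ is used.

\begin{lemma}\label{le:bound}
For every $\eta_1>0$, the connections with $\eta\le\eta_1$ lie in a compact subset of $(0,\eta_1]\times\CC$.
\end{lemma}

\begin{proof}
Otherwise there are connections $(\eta_k,\theta_k)$, with solutions $y_k$, such that
\[
\lambda_k=\eta_k^{-1/2}+|\theta_k|/\eta_k\to\infty .
\]
The functions $\widetilde y_k(s)=y_k(t_0+s/\lambda_k)/\eta_k$ solve \eqref{eqy} with the weights
\[
q_k(s)=\frac{q(t_0+s/\lambda_k)}{\eta_k\lambda_k^2}.
\]
They satisfy $\widetilde y_k(0)=1$ and have nondecreasing imaginary part. Along a subsequence, $\eta_k^{-1/2}/\lambda_k\to\nu$ and $\theta_k/(\eta_k\lambda_k)\to\theta$, with $\nu+|\theta|=1$. Since $t_0$ is a Lebesgue point, $q_k$ converges in $L^1_{\rm loc}$ to the constant $-h$, where $h=-\nu^2q(t_0)\ge0$. Replacing $\widetilde y_k(s)$ by $\overline{\widetilde y_k(-s)}$ and $q_k(s)$ by $q_k(-s)$ if necessary, we may assume $\re\theta\le0$.

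Let $y$ be the solution with weight $-h$ and data $(1,\theta)$, on its right maximal interval $[0,s^*)$. Then $\im\dot y\ge0$, and $u=y^{-1/(p-1)}$ satisfies
\[
\ddot u=\frac hy\,u,\qquad u(0)=1,\qquad\dot u(0)=-\frac\theta{p-1}.
\]

Suppose first that $\theta$ is real. Then $\ddot u=hu^p$, $\dot u(0)\ge0$ and $h+\dot u(0)>0$. So $u$ is convex and increasing, and it tends to $+\infty$ as $s\to s^*$. This contradicts Lemma \ref{le:real}.

Suppose now that $\im\theta>0$. Then $\im y$ is positive and nondecreasing on $(0,s^*)$. Hence $1/y$, $u$ and $\ddot u$ are bounded, and
\begin{equation}\label{arg}
-\frac\pi{p-1}<\arg u\le0,
\end{equation}
where $\arg u=-\arg y/(p-1)$. The angular momentum $M=\im(\bar u\dot u)$ satisfies
\[
M(0)<0,\qquad\dot M=h|u|^2\im(1/y)\le0 .
\]
In particular $|u||\dot u|\ge|M(0)|$. On bounded intervals $\dot u$ is bounded, so $u$ stays away from zero there. Therefore $s^*=\infty$. But
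\[
\frac d{ds}\arg u=\frac M{|u|^2}\le\frac{M(0)}{\sup|u|^2}<0,
\]
which contradicts \eqref{arg}.
\end{proof}

\subsection{Proof of Proposition \ref{pr:conn}}

Let $\mathcal C'$ be the set of points of $(0,\eta_1]\times\CC$ at which connections accumulate. By Lemma \ref{le:bound}, it is nonempty and compact. Among its points with least $\eta$, choose a point $(\eta_*,\theta_*)$ with largest $\im\theta$. If $\theta_*$ is real, Lemma \ref{le:hom} gives the conclusion. We assume $\im\theta_*>0$ and derive a contradiction.

Choose $h>0$ and an open neighborhood $V\subset\CC^2$ of $(\eta_*,\theta_*)$ such that the solutions with data in $V$ at $t_0$ exist on $[t_0-h,t_0+h]$, have $\im\dot y>0$ there, and satisfy $\re y(t_0)>0$ and $y(t_0\pm h)\in\CC^\pm$. The equations
\[
\dot y(t_0\pm h)=m^\pm\bigl(t_0\pm h,\,y(t_0\pm h)\bigr)
\]
define two closed subsets $\Gamma^\pm$ of $V$. They are nonsingular complex curves, being preimages of holomorphic graphs under the flow. By Proposition \ref{pr:weyl}(iii), a point $(\eta,\theta)\in V$ is a connection if and only if it lies in $\Gamma^+\cap\Gamma^-$ and $\eta$ is real.

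Thus $\Gamma^+\cap\Gamma^-$ accumulates at $(\eta_*,\theta_*)$. By the identity theorem, the two curves share a holomorphic disc through this point. On the disc, the coordinate $\eta$ is either constant or an open map. If it is constant, all $(\eta_*,\theta)$ with $\theta$ near $\theta_*$ are connections, which contradicts the maximality of $\im\theta_*$. If it is open, every real $\eta$ near $\eta_*$ is the first coordinate of a connection. By Lemma \ref{le:bound}, $\mathcal C'$ then contains points with $\eta<\eta_*$, again a contradiction. \qed

\section{Crossing of the invariant manifolds}\label{sec:split}

For $0<x<\beta(0)$, let $u_x$ be the maximal positive solution with $u_x(0)=x$ and $\dot u_x(0)=d^-(x)$. Every homoclinic, translated to the right by a large multiple of $T$, is of this form.

Let $u_{x_0}\in\GG$, and let $R$ be a positive multiple of $T$ such that $u_{x_0}\le\beta/2$ on $[R,\infty)$. For $x$ near $x_0$ we define the real analytic functions
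\[
z(x)=u_x(R),\qquad D(x)=\dot u_x(R)-d^+(z(x)).
\]
By Lemma \ref{le:half}, $D(x_0)=0$.

\begin{proposition}\label{pr:split}
The zero $x_0$ of $D$ has finite odd order. Moreover, $\GG$ is finite up to translations by multiples of $T$.
\end{proposition}

We need two lemmas. Let $w_z$ be the small solution on $[0,\infty)$ with $w_z(0)=z$. Let $U_x\in X$ be equal to $u_x$ on $(-\infty,R]$ and to $w_{z(x)}(\cdot-R)$ on $[R,\infty)$.

\begin{lemma}\label{le:action}
For $x$ near $x_0$,
\[
\frac d{dx}J(U_x)=D(x)z'(x),\qquad E(U_x)-F(U_x)=D(x)z(x).
\]
\end{lemma}

\begin{proof}
The second formula is an integration by parts. For the first, let $\Sigma(z)$ be the action of $w_z$ on $[0,\infty)$, and put $v=w_{z+h}-w_z$. Since $d^+$ is analytic, $\Lambda(0)=O(h^2)$. So \eqref{tail}, together with \eqref{qf} for $f=cv^2$, gives
\begin{equation}\label{h2}
\int_0^\infty(\dot v^2+|q|cv^2)=O(h^2).
\end{equation}
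By Taylor's formula,
\[
\Bigl|\frac{w_{z+h}^{p+1}-w_z^{p+1}}{p+1}-w_z^pv\Bigr|\le cv^2 .
\]
Therefore
\[
\Sigma(z+h)-\Sigma(z)=\int_0^\infty(\dot w_z\dot v-qw_z^pv)+O(h^2)=-d^+(z)h+O(h^2),
\]
that is, $\Sigma'=-d^+$. In the same way, the action of $u_x$ on $(-\infty,0]$ has derivative $d^-(x)$. The action on $[0,R]$ has derivative $\dot u_x(R)z'(x)-d^-(x)$. Adding the three terms gives the formula.
\end{proof}

\begin{lemma}\label{le:zero}
The function $\phi=\partial_xu_x|_{x_0}$ has at most one zero in $\RR$.
\end{lemma}

\begin{proof}
Let $\omega=u_{x_0}$. Let $v\in H^1(\RR)$ have compact support and satisfy $\int\dot\omega\dot v=0$, so that also $\int q\omega^pv=0$. Expanding $F(\omega+sv)\le S\,E(\omega+sv)^{(p+1)/2}$ to second order in $s$, we find
\[
\int_\RR(\dot v^2-pq\omega^{p-1}v^2)\ge0 .
\]
So this quadratic form has index at most one on $H^1_0(I)$, for every bounded interval $I$. By Sturm's oscillation theorem, no nontrivial solution of
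\begin{equation}\label{lin}
\ddot\chi+pq\omega^{p-1}\chi=0
\end{equation}
has three zeros.

The function $\phi$ solves \eqref{lin}, with $\phi(0)=1$. The analogue of \eqref{h2} on $(-\infty,0]$ and Fatou's lemma give $\dot\phi\in L^2(-\infty,0)$. Hence $\phi(t)^2\le C(1+|t|)$ for $t\le0$, and $\phi^{-2}$ is not integrable near $-\infty$.

Suppose that $\phi$ has two zeros $t_1<t_2$. Let $\chi$ be a nontrivial solution of \eqref{lin} vanishing at $t_2+1$. It is independent of $\phi$, so the derivative of $\chi/\phi$ is a nonzero multiple of $\phi^{-2}$. Thus $\chi/\phi$ maps both $(-\infty,t_1)$ and $(t_1,t_2)$ onto $\RR$. Then $\chi$ has three zeros, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:split}]
Let $G=\{x\in(0,\beta(0)):u_x\in\GG\}$. Note first that, if $D\equiv0$ near a point $x_0\in G$, then $G$ contains a neighborhood of $x_0$. Indeed, in this case $u_x=U_x$, and by Lemma \ref{le:action} the values $E(u_x)=F(u_x)$ do not depend on $x$.

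\smallbreak\noindent
\emph{\underline{Step 1}. If $G$ has an accumulation point in $(0,\beta(0))$, then $G=(0,\beta(0))$, and $D\equiv0$ near each point of $G$.}
\smallbreak\noindent
Let $x_k\in G$ be distinct points converging to $x_0\in(0,\beta(0))$. By Lemma \ref{le:gs}, a subsequence of $u_{x_k}$ converges uniformly on $\RR$ to a ground state, which must be $u_{x_0}$. Define $R$ and $D$ for this ground state. For large $k$ in the subsequence, $u_{x_k}$ is small on $[R,\infty)$, so $D(x_k)=0$. By analyticity $D\equiv0$ near $x_0$, and $x_0$ is interior to $G$. Thus the set of accumulation points of $G$ is open and closed in $(0,\beta(0))$.

\smallbreak\noindent
\emph{\underline{Step 2}. The set $G$ has no accumulation point in $(0,\beta(0))$.}
\smallbreak\noindent
Otherwise, by Step 1, every homoclinic is a ground state. Let $t_0$ be a Lebesgue point with $q(t_0)<0$. By Lemma \ref{le:gs}, some $\omega\in\GG$ maximizes the value at $t_0$ among all homoclinics. Translating $\omega$ and $t_0$ by the same multiple of $T$, we may assume that $\omega=u_{x_0}$ and $t_0>0$. We take $R>t_0$.

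The analytic function $x\mapsto u_x(t_0)$ on $(0,\beta(0))$ has a maximum at $x_0$, so $\phi(t_0)=0$. It is not constant, since it tends to $0$ as $x\to0$. By Lemma \ref{le:zero}, the function $b=(1-p)\omega^{-p}\phi$ satisfies
\begin{equation}\label{b}
b<0\ \text{ on }[0,t_0),\qquad\dot b(t_0)>0,\qquad b>0\ \text{ on }(t_0,R].
\end{equation}

For complex $x$ near $x_0$, let $y_x$ be the solution of \eqref{eqy} on $[0,R]$ with
\[
y_x(0)=x^{1-p},\qquad\dot y_x(0)=m^-(0,y_x(0)).
\]
For real $x$ we have $y_x=u_x^{1-p}$ and $D(x)=0$. By the identity theorem,
\[
\dot y_x(R)=m^+(R,y_x(R))
\]
for all complex $x$ near $x_0$.

Put $\eta_0=\omega(t_0)^{1-p}$. By the open mapping theorem, each real $\eta<\eta_0$ close to $\eta_0$ equals $y_x(t_0)$ for some $x$ close to $x_0$. This $x$ is not real, by the maximality of $\omega(t_0)$. After conjugation we may assume $\im x>0$. Now $\im y_x/\im x\to b$ in $C^1([0,R])$ as $x\to x_0$, and $\im y_x(t_0)=0$. So \eqref{b} holds with $\im y_x$ in place of $b$. By Proposition \ref{pr:weyl}(iii), $(\eta,\dot y_x(t_0))$ is a connection.

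Hence, for some $\eta_1<\eta_0$, there are infinitely many connections with $\eta\le\eta_1$. Proposition \ref{pr:conn} gives a homoclinic with $u(t_0)>\omega(t_0)$, a contradiction.

\smallbreak\noindent
\emph{\underline{Step 3}. Conclusion.}
\smallbreak\noindent
Suppose that $\GG$ is infinite up to translations. Then Lemma \ref{le:gs} gives distinct ground states converging uniformly to a ground state. After a common translation, all but finitely many of them are of the form $u_x$, and so is the limit. This contradicts Step 2.

Now let $\omega=u_{x_0}\in\GG$. By Step 2 and the remark at the start of the proof, $D$ has a zero of finite order $k$ at $x_0$. Let $\lambda=(E(\omega)/E(U_x))^{1/2}$. The definition of $S$ gives $J(\lambda U_x)\ge J(\omega)$. By Lemma \ref{le:action}, $E(U_x)$ and $F(U_x)$ tend to $E(\omega)>0$ as $x\to x_0$, and $s\mapsto J(sU_x)$ attains its maximum over $s>0$ at
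\[
s=\bigl(E(U_x)/F(U_x)\bigr)^{1/(p-1)}=1+O(D(x)).
\]
The maximum value is therefore $J(U_x)+O(D(x)^2)$. It follows that
\begin{equation}\label{odd}
\int_{x_0}^xDz'=J(U_x)-J(\omega)\ge-CD(x)^2 .
\end{equation}
Suppose that $k$ is even. Then
\[
0=D'(x_0)=\dot\phi(R)-(d^+)'(z(x_0))\,\phi(R),
\]
so $z'(x_0)=\phi(R)\ne0$ because $\phi\not\equiv0$. The left-hand side of \eqref{odd} then vanishes at $x_0$ exactly to the odd order $k+1<2k$. This contradicts \eqref{odd} on one side of $x_0$.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
The statements about $\GG$ are contained in Lemma \ref{le:gs} and Proposition \ref{pr:split}. Fix $\omega\in\GG$ and $\eps>0$. As $\GG$ does not depend on $\delta$, we may assume $4\delta\le\eps$. Slow solutions then satisfy $|u|+|\dot u|\le\eps/2$.

Choose an integer $r\ge1$ such that $\omega\le\beta/2$ for $|t|\ge rT$. Then $\omega(\cdot-rT)=u_{x_0}$ for some $x_0$, and we take $R=2rT$. By Proposition \ref{pr:split}, $D$ has opposite signs at the endpoints of every small compact interval $I_0$ centered at $x_0$. Fix a compact interval $I\subset(0,\beta(0))$ with $x_0$ and $z(x_0)$ in its interior. We choose $I_0\subset I$ and $\sigma>0$ so small that every solution with
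\[
u(0)=x\in I_0,\qquad|\dot u(0)-d^-(x)|\le\sigma
\]
is positive on $[0,R]$, is $\eps$-close to $u_{x_0}$ in $C^1([0,R])$, and has $u(R)$ in the interior of $I$. For these solutions we write $u(R)=\Phi_1(x,\dot u(0))$ and $\dot u(R)=\Phi_2(x,\dot u(0))$.

\smallbreak\noindent
\emph{\underline{Step 1}. Periodic sets.}
\smallbreak\noindent
Let $P=P+m$ be $N$-separated, with $N>2r$ large. Enumerate it increasingly as $(n_i)_{i\in\ZZ}$, with $n_{i+k}=n_i+m$. The unknowns are $(x_i,z_i)\in I_0\times I$, with $i$ taken modulo $k$.

Let $g_i$ be the solution of Lemma \ref{le:gap} on $[(n_i+r)T,(n_{i+1}-r)T]$, with boundary values $z_i$ and $x_{i+1}$. Let $e_i^+$ be the derivative of $g_i$ at its left endpoint, and $e_i^-$ the derivative of $g_{i-1}$ at its right endpoint. Define
\begin{align*}
f_i&=z_i-\Phi_1(x_i,e_i^-),\\
h_i&=\Phi_2(x_i,e_i^-)-d^+\bigl(\Phi_1(x_i,e_i^-)\bigr)+d^+(z_i)-e_i^+ .
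\end{align*}
By Lemma \ref{le:gap}, for large $N$ these are continuous functions on $(I_0\times I)^k$, and
\[
f_i=z_i-z(x_i)+o(1),\qquad h_i=D(x_i)+o(1)\qquad\text{as }N\to\infty,
\]
uniformly in $P$, in $i$ and in the unknowns. We can thus fix $N$, independently of $P$, so that $f_i$ has opposite signs on the two faces $z_i\in\partial I$, and $h_i$ has opposite signs on the two faces $x_i\in\partial I_0$.

The Poincar\'e--Miranda theorem gives a common zero of these $2k$ functions. At this zero, $\Phi_1(x_i,e_i^-)=z_i$ and $\Phi_2(x_i,e_i^-)=e_i^+$. Hence the $g_i$ are restrictions of a single positive $mT$-periodic solution $u$, and
\begin{equation}\label{two}
\begin{cases}
\|u-\omega(\cdot-jT)\|_{C^1([(j-r)T,(j+r)T])}\le\eps,\quad u((j-r)T)\in I_0&\text{for }j\in P,\\[2pt]
|\dot u(t)|\le u(t)\le\beta(t)&\text{if }\dist(t,TP)>rT.
\end{cases}
\end{equation}
Since $\omega$ is slow for $|t|\ge rT$, this implies \eqref{shadow}.

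\smallbreak\noindent
\emph{\underline{Step 2}. General sets.}
\smallbreak\noindent
For large $l$, apply Step 1 to the $N$-separated set $(P\cap[-l,l])+(2l+N)\ZZ$. The resulting solutions are uniformly bounded. A subsequence converges in $C^1_{\rm loc}$ to a nonnegative solution satisfying \eqref{two}, which is therefore positive and satisfies \eqref{shadow}. If $P$ is bounded on one side, this solution is small on the corresponding half-line, and it tends to zero by Lemma \ref{le:half}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:non}]
If $q\le0$, a bounded positive solution on $\RR$ is convex, hence constant, and then $q\equiv0$.

The other statement is a classical oscillation result (compare \cite{Bu}); we include a proof for integrable weights. Let $\int_0^Tq\ge0$ and let $u=y^{-1/(p-1)}$ be a positive solution on $\RR$. Define $A$ by \eqref{QA}, where now $\alpha\le0$, and put $Y=y-A$. By \eqref{eqy},
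\begin{equation}\label{Y}
\ddot Y\ge\kappa\,\dot y^2/y .
\end{equation}
If $Y$ is constant, so is $y$, and $q\equiv0$. Otherwise, reversing time if necessary, convexity gives $\dot Y\ge c_0>0$ for large $t$. Then $\int_t^{t+T}\dot y^2\ge c_0^2T$ for large $t$. If $\dot Y$ were bounded above, we would have $y\le Ct$ for large $t$ and hence $\int^\infty\dot y^2/y=\infty$, contradicting \eqref{Y}.

So $\dot Y\to+\infty$, and both $y/Y$ and $\dot y/\dot Y$ tend to $1$. For $1<\kappa'<\kappa$ and large $t$ we get $\ddot Y\ge\kappa'\dot Y^2/Y$. Then $Y^{1-\kappa'}$ is positive, concave and strictly decreasing near $+\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mu}]
For $\mu\le\mu^\#$ apply Proposition \ref{pr:non}. For $\mu>\mu^\#$ apply Theorem \ref{th:main} with $\eps/2$ and $P=\{iN:\mathcal L_i=1\}$. We take $N$ so large that, in addition, $|\omega|+|\dot\omega|\le\eps/2$ for $|t|\ge NT/2$.
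\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
Each of (iii), (iv) and (v) implies (ii), and (ii) implies (i) by Proposition \ref{pr:non}. Assume (i). Then (iii) holds by Lemma \ref{le:gs}.

Apply Theorem \ref{th:main} with $\eps=\omega(0)/4$, and enlarge $N$ so that $\omega\le\eps$ for $|t|\ge NT$. The solution associated with $P$ satisfies
\begin{equation}\label{code}
u(jT)\ge3\eps\ \text{ if }j\in P,\qquad u(jT)\le2\eps\ \text{ if }\dist(j,P)\ge N .
\end{equation}
The sets $P=N\mathcal I+m\ZZ$, with $\emptyset\ne\mathcal I\subset\{1,\dots,\lfloor m/N\rfloor\}$, thus give distinct $mT$-periodic solutions. This proves (iv).

Let $\mathcal K$ be the set of initial data of the solutions on $\RR$ with $0\le u\le\|\omega\|_\infty+\eps$. It is compact, and $\Psi$ restricts to a homeomorphism of it. The conditions $u(iNT)\notin(2\eps,3\eps)$, $i\in\ZZ$, define a compact $\Psi^N$-invariant subset. On this subset, put $\mathcal L_i=1$ if $u(iNT)\ge3\eps$ and $\mathcal L_i=0$ otherwise. This is a continuous map to $\{0,1\}^\ZZ$ which intertwines $\Psi^N$ with the shift. It is onto by \eqref{code}, the zero sequence being the image of $u\equiv0$. Hence the entropy of $\Psi$ on $\mathcal K$ is at least $(\log2)/N$.
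\end{proof}

We finish by showing that blocks are necessary in Theorem \ref{th:mu}.

\begin{proposition}\label{pr:blocks}
Let $a$ be as in Theorem \ref{th:mu}, with finitely many changes of sign in a period. As $\mu\downarrow\mu^\#$,
\[
\|u\|_\infty+\|\dot u/u\|_\infty\to0
\]
uniformly over all positive solutions of \eqref{eqmu} on $\RR$.
\end{proposition}

\begin{proof}
We first recall the standard a priori bound. Let $I=[\sigma,\sigma+\ell]$ be an interval on which $a\ge0$ and $a\not\equiv0$. By concavity, $u(t)\ge(\max_Iu)\dist(t,\partial I)/\ell$ on $I$. Testing the equation with $\varphi=\sin(\pi(t-\sigma)/\ell)$ gives
\[
\int_Ia^+u^p\varphi\le(\pi/\ell)^2\int_Iu\varphi .
\]
So $\max_Iu$ is bounded independently of $u$ and $\mu$. By convexity on the remaining intervals, the same holds for $\|u\|_\infty$.

Let $\mu_k\downarrow\mu^\#$ and let $u_k$ be corresponding positive solutions. If $\|u_k\|_\infty\not\to0$, suitable translates converge along a subsequence to a positive solution for $\mu=\mu^\#$, contradicting Proposition \ref{pr:non}. Hence $\|u_k\|_\infty\to0$.

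Now let $(t_k)$ be arbitrary. The functions $u_k(t_k+\cdot)/(u_k(t_k)+|\dot u_k(t_k)|)$ solve linear equations whose coefficients tend to zero in $L^1_{\rm loc}$. Every $C^1_{\rm loc}$ limit point is affine and nonnegative on $\RR$, hence constant. Therefore $\dot u_k(t_k)/u_k(t_k)\to0$.
\end{proof}

Thus, for $\mu$ close to $\mu^\#$, the ratio between the maximum and the minimum of a positive solution over any fixed number of periods is close to one. A coding by small and large values must then use blocks whose length tends to infinity.

\end{document}
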